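# The languages of measure-many quantum automata: characterization, equivalence of four models, and undecidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Golovkins, Kravtsev and Kravcevs proved that four models of "decide-and-halt" automata recognize the same $\mathcal R$-trivial idempotent languages with bounded error, and characterized those languages by linear inequalities. We extend both statements to all languages. Our criterion asks for one feasible member of an explicit sequence of finite linear systems. This unbounded search is unavoidable: it is undecidable whether a given regular language is recognized with bounded error by a Kondacs–Watrous quantum automaton.

## 1. Introduction

A *decide-and-halt automaton* has finitely many states, divided into non-halting, accepting and rejecting states. It reads $w\in A^*$ between end-markers $\vdash$ and $\dashv$. After every symbol it observes which of the three classes it is in, and it must have halted after $\dashv$. The four models differ in their transitions:

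- **MM-QFA** [10]: unitary matrices.
- **DH-PRA** [7]: doubly stochastic matrices.
- **EQFA** [12]: fixed sequences of unitaries and projective measurements.
- **MM-BQFA** [8]: unital, trace-preserving, completely positive maps.

Every MM-QFA is an EQFA, and MM-BQFA includes the other three models [8, §5].

A function $f:A^*\to\mathbb R$ *separates* $L$ *with margin* $\delta>0$ if $f\ge\delta$ on $L$ and $f\le-\delta$ outside $L$. An automaton with acceptance function $p$ *recognizes* $L$ (with bounded error) if $p-\lambda$ separates $L$ for some constant $\lambda$.

### Previous results

The languages recognized by MM-QFA with probability above $7/9$ are those of deterministic reversible automata [2]. For arbitrary bounded error, every block-group language is recognizable [1]. Necessary conditions, in the form of forbidden constructions, were found in [6, 3] and adapted to EQFA in [11]. The paper [3] also gives an exact condition for a subclass of the regular languages.

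Golovkins, Kravtsev and Kravcevs [8] settled the case of $\mathcal R_1$ languages, where membership depends only on the order of first occurrences of letters. On these languages the four models agree, and recognizability is equivalent to feasibility of one linear system. They also showed that the forbidden constructions of [3] are incomplete.

To my knowledge, the general characterization, the equivalence of the models, and the decidability of recognizability have remained open; see [4] for a survey of the area. Undecidability results such as [5] concern the behaviour of a given quantum automaton, which is a different question.

### New results

Write $u\le w$ if $u$ is a prefix of $w$. "Subword" means scattered subword. Fix a morphism $\gamma:A^*\to G$ into a finite group and an integer $k\ge1$. The *annotation* of $u=a_1\cdots a_n$ is
$$\hat u=(1,a_1)\,(\gamma(a_1),a_2)\cdots(\gamma(a_1\cdots a_{n-1}),a_n)\in(G\times A)^*.$$
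Let $\operatorname{Sub}(u)$ be the set of subwords of $\hat u$ of length at most $k$. The *type* of $u$ is $\tau(u)=(\gamma(u),\operatorname{Sub}(u))$. The pair $(\tau(u),a)$ determines $\tau(ua)$. Call this pair *growing* if $\operatorname{Sub}(ua)\ne\operatorname{Sub}(u)$.

Take a real variable $x_{t,a}$ for each growing pair and $y_t$ for each type, and put
$$f(w)=y_{\tau(w)}+\sum_{ua\le w,\ (\tau(u),a)\text{ growing}}x_{\tau(u),a}.\tag{1}$$
The system $\mathfrak L(L,\gamma,k)$ consists of the inequalities $f(w)\ge1$ for $w\in L$ and $f(w)\le-1$ for $w\notin L$.

A word uses each growing pair at most once, so a finite automaton can track the linear form (1). The system is therefore finite, and it is computable from a deterministic finite automaton (DFA) for $L$. For trivial $G$ and $k=1$ it is, up to normalization, the system of [8].

**Theorem A.** *For every language $L\subseteq A^*$, the following are equivalent:*

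1. *$L$ is recognized by an MM-QFA.*
2. *$L$ is recognized by a DH-PRA.*
3. *$L$ is recognized by an EQFA.*
4. *$L$ is recognized by an MM-BQFA.*
5. *$\mathfrak L(L,\gamma,k)$ is feasible for some $\gamma$ and $k$.*

Call such a language *MM-recognizable*.

**Theorem B.** *Deciding whether the language of a given DFA is MM-recognizable is $\Sigma^0_1$-complete, and in particular undecidable. This remains true for star-free languages, and also for regular languages over two letters.*

**Corollary C.**

1. *No computable function of the DFA bounds the least $|G|+k$ needed in Theorem A.*
2. *No recursively enumerable family of effectively testable forbidden constructions characterizes MM-recognizability.*
3. *There is no computable positive function of the DFA that is an achievable margin whenever its language is MM-recognizable.*

## 2. Scores

A function on $A^*$ is *typed* if it depends only on $\tau$, for some $\gamma,k$. Finitely many typed functions have common parameters: take the product of the groups and the largest $k$. A *score* is a function of the form (1), for some $\gamma,k$ and some real values of the variables. Condition 5 of Theorem A says that a score separates $L$.

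We use the block-group theorem [9, 13].

**Fact 1.** *Let $N$ be a finite monoid in which $(ee')^\omega=(e'e)^\omega$ for all idempotents $e,e'$, where $x^\omega$ is the idempotent power of $x$. Every language recognized by $N$ is a Boolean combination of products $L_0a_1L_1\cdots a_jL_j$, where the $L_i$ are recognized by finite groups.*

Membership in such a product is determined by $\tau$ when $\gamma$ recognizes all the $L_i$ and $k\ge j$. So every morphism $A^*\to N$ is typed.

The combinatorial arguments in the next lemma are variants of standard ones for Simon's subword congruence [16].

**Lemma 2.**

**(a)** *If $f$ is given by (1) and $\tau(u)=\tau(u')$, then $f(uz)-f(u'z)=f(u)-f(u')$ for all $z$.*

**(b)** *Suppose $h_a$ $(a\in A)$ and $h_\dashv$ are typed, and $\sup_w\sum_{ua\le w}|h_a(u)|<\infty$. Then $h_\dashv(w)+\sum_{ua\le w}h_a(u)$ is a score. In particular, scores form a vector space containing the typed functions.*

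**(c)** *Given $\gamma,k$ and $B\subseteq A$, there is $E_B\in B^*$ such that $\tau(uxE_B)=\tau(uE_B)$ for all $u\in A^*$ and all $x\in B^*$ with $\gamma(x)=1$.*

*Proof.* Part (a) is immediate from (1).

(b) Take common parameters. It suffices to show that $h_a(u)=0$ whenever $(\tau(u),a)$ is not growing. In that case the letter $e=(\gamma(u),a)$ occurs in $\hat u$. Write $\hat u=xex'$ with no $e$ in $x'$, and let $y\in A^*$ be the word underlying $x'$. Then $\gamma(ay)=1$ and $\widehat{uay}=\hat uex'$.

Let $s\in\operatorname{Sub}(u)$ with $|s|<k$. Then $se\in\operatorname{Sub}(ua)=\operatorname{Sub}(u)$, so $s$ is a subword of $x$. Hence $sb\in\operatorname{Sub}(u)$ for every letter $b$ of $ex'$. Appending these letters creates no new subword, so $\tau(uay)=\tau(u)$. The sum of absolute values along $u(ay)^n$ is then at least $n|h_a(u)|$, which forces $h_a(u)=0$.

(c) Let $G_B$ be the subgroup $\gamma(B^*)$. Choose $W\in B^*$ whose annotation contains every letter of $G_B\times B$, and put $E_B=W^k$. Let $C=\gamma(u)G_B\times B$. In the annotation of $uxE_B$, all letters after $\hat u$ lie in $C$, and each copy of $W$ contains all of $C$. So $\operatorname{Sub}(uxE_B)$ consists of the words of length at most $k$ in $\operatorname{Sub}(u)C^*$, whatever $x$ is. ∎

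## 3. From scores to automata

Matrices and linear maps act on row vectors, from the right.

**Proposition 3.** *If a score separates $L$, then both an MM-QFA and a DH-PRA recognize $L$.*

*Proof.* Fix either model, and let $\mathcal P$ be the linear span of its acceptance functions. Exchanging accepting and rejecting states replaces $p$ by $1-p$. Convex combinations are obtained from direct sums: on $\vdash$, first mix the initial states by a unitary or a circulant stochastic matrix. So for each $g\in\mathcal P$, some acceptance function equals $\lambda+\mu g$ with $\mu>0$. It therefore suffices to show that every score lies in the uniform closure $\overline{\mathcal P}$.

**Step 1: approximating typed functions.** A nonnegative square matrix is *doubly substochastic* if its row and column sums are at most 1. Such a matrix is a Euclidean contraction.

Let $\mathcal A$ be the span of all functions $u\mapsto(C_u)_{ij}$, where $u\mapsto C_u$ is a morphism into doubly substochastic matrices. By tensor products, $\mathcal A$ is a unital algebra of bounded functions. By Weierstrass's theorem, $\overline{\mathcal A}$ is closed under composition with continuous real functions.

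We detect subwords by averaging chains, an idea from [6, 1]. Let $s=e_1\cdots e_j\in(G\times A)^*$ with $0\le j\le k$. The *chain of $s$* has states $G\times\{0,\dots,j\}$ and starts with unit mass at $(1,0)$. On letter $a$, it does the following for each $g\in G$:

- For $i=j,j-1,\dots,1$ in this order, if $e_i=(g,a)$, it replaces the masses at $(g,i-1)$ and $(g,i)$ by their average.
- It then moves each $(g,i)$ to $(g\gamma(a),i)$.

These transitions are doubly stochastic. Suppose $e_1\cdots e_i$ is the longest prefix of $s$ that is a subword of $\hat u$. By induction on $|u|$, the mass after $u$ is supported on $\{\gamma(u)\}\times\{0,\dots,i\}$, and each of these states has mass at least $2^{-i}$.

Thus the mass on level $j$ is at least $2^{-k}$ if $s\in\operatorname{Sub}(u)$, and is zero otherwise. So the indicator of $s\in\operatorname{Sub}(u)$ lies in $\overline{\mathcal A}$. So does the indicator of $\gamma(u)=g$, and hence so does every typed function.

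**Step 2: triggers.** Let $(t,a)$ be a growing pair, or let $t$ be a type and $a={\dashv}$. We construct doubly substochastic matrices $B_b$, with $B_\dashv=0$, and states $i_0,i_1$ such that:

- row $i_1$ of $B_a$ is zero;
- $y(u):=(B_u)_{i_0i_1}\ge2^{-k}$ whenever $\tau(u)=t$.

For $a={\dashv}$, take one state and $B_b=1$ for $b\in A$.

Otherwise, choose a new subword $s\,(g,a)$ created by the pair $(t,a)$. Take the chain of $s$, put $i_0=(1,0)$ and $i_1=(g,|s|)$, and replace row $i_1$ of the matrix of $a$ by zero. If $\tau(u)=t$, then $s\,(g,a)$ is not a subword of $\hat u$, so no mass has yet been lost. Also $\gamma(u)=g$ and $s\in\operatorname{Sub}(u)$, so $y(u)\ge2^{-k}$.

In both cases reading $a$ after $u$ destroys mass $y(u)$, so $\sum_{ua\le w\dashv}y(u)\le1$. For bounded $r$, define
$$F_r(w)=\sum_{ua\le w\dashv}y(u)^2r(u).$$
Then $\|F_r\|_\infty\le\|r\|_\infty$.

**Step 3: $F_r\in\mathcal P$ for all $r\in\mathcal A$.** Below we set $C_\dashv=0$.

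*DH-PRA.* Since $yr\in\mathcal A$, it suffices to realize $\sum_{ua\le w\dashv}y(u)(C_u)_{ij}$. Use the matrices $B_b\otimes C_b$ on non-halting states, starting at $(i_0,i)$. Add an accepting state, entered with probability 1 from $(i_1,j)$ on $a$. Each resulting matrix $S$ is doubly substochastic. Add rejecting states by passing to the doubly stochastic matrix
$$\begin{pmatrix}S&\operatorname{diag}(1-\text{row sums of }S)\\ \operatorname{diag}(1-\text{column sums of }S)&S^{\mathsf T}\end{pmatrix}.$$

*MM-QFA.* Since $4r=(r+1)^2-(r-1)^2$, it suffices to realize $F_{r^2}$ for $r\in\mathcal A$. After taking direct sums and scaling, $r(u)=\langle\alpha C_u,\beta\rangle$ with unit vectors $\alpha,\beta$.

Put $S_b=B_b\otimes C_b$ and $z=\mathbf e_{i_1}\otimes\beta$. Since $zS_a=0$, each map
$$R_b:x\mapsto\big(xS_b,\ \mathbf 1_{b=a}\langle x,z\rangle\big)$$
is a contraction. Declare its last coordinate accepting. Append rejecting coordinates $x(1-R_bR_b^*)^{1/2}$, and extend the resulting isometry to a unitary. Prepare $\mathbf e_{i_0}\otimes\alpha$ on $\vdash$. The acceptance function is $F_{r^2}$.

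**Step 4.** It follows that $F_r\in\overline{\mathcal P}$ for all $r\in\overline{\mathcal A}$. Take
$$r(u)=\mathbf 1_{\tau(u)=t}\big/\max(y(u),2^{-k})^2.$$
Then $F_r(w)$ is the coefficient of $x_{t,a}$ in (1), or that of $y_t$ if $a={\dashv}$. These coefficients span the scores. ∎

## 4. From automata to scores

Irrational rotations can prevent an acceptance function from being a uniform limit of scores. We first remove them by inserting random loops that rarely affect membership in $L$. We then approximate the resulting function.

### 4.1 Systems of contractions

Let $H$ be a finite-dimensional real Hilbert space with linear contractions $T_a$ $(a\in A)$. Write $T_w$ for their products, and put
$$I(w)=\{x:\|xT_w\|=\|x\|\}=\ker(1-T_wT_w^*).$$
We will use two elementary facts:
$$\langle xT_w,yT_w\rangle=\langle x,y\rangle\ \text{ for }y\in I(w),\qquad I(uw)=\{x\in I(u):xT_u\in I(w)\}.\tag{2}$$

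A *system* consists of such contractions, a vector $v\in H$, a constant $c_0$, and linear functionals $c_a$ $(a\in A)$ and $c_\dashv$, such that **$c_a$ vanishes on $I(a)$ for each $a\in A$**. Put
$$c_w(x)=\sum_{ua\le w}c_a(xT_u).$$
By (2), $c_w$ vanishes on $I(w)$. The *value* of the system is
$$f(w)=c_0+c_w(v)+c_\dashv(vT_w).$$
The system is *bounded* if $\sup_w\|c_w\|<\infty$. It is *tame* if there is a finite set of linear maps such that every $T_w$ agrees on $I(w)$ with one of them.

**Lemma 4.** *The acceptance function of an MM-BQFA is the value of a bounded system.*

*Proof.* Let $H$ be the Hermitian matrices with the Hilbert–Schmidt norm. Let $\Phi_a$ be the transition maps, and let $P$ and $P_{\rm acc}$ be the non-halting and accepting projections. Put
$$xT_a=P\Phi_a(x)P,\qquad c_a(x)=\operatorname{tr}(P_{\rm acc}\Phi_a(x)),$$
using the second formula also for $\dashv$. The step on $\vdash$ determines $v$ and $c_0$.

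Kadison's inequality $\Phi_a(x)^2\le\Phi_a(x^2)$ and trace preservation show that $\Phi_a$ is a contraction. The map $x\mapsto PxP$ is an orthogonal projection. Hence $T_a$ is a contraction. If $x\in I(a)$, then $\Phi_a(x)=P\Phi_a(x)P$, and so $c_a(x)=0$. Finally, $0\le c_w\le1$ on density matrices, and these span $H$. ∎

**Proposition 5.** *Let $f$ be the value of a bounded system, with $|f|\le1$. If $f$ separates $L$ with margin $\delta$, then some score $g$ with $|g|\le2$ separates $L$ with margin $\delta/2$.*

Fix such a system for Lemmas 6–8. The first is a form of the mean ergodic theorem.

**Lemma 6.** *Let $W$ be a submonoid of $A^*$, and let $F$ be the common fixed space of the $T_z$, $z\in W$. There is a sequence of finitely supported distributions on $W$ along which $\mathbb E\,T_z$ tends to the orthogonal projection onto $F$, and $\mathbb E\,c_z$ tends to a functional vanishing on $F$.*

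*Proof.* Choose finitely many words of $W$, including the empty word, whose common fixed space is $F$. Let $R$ be the average of their maps. The contraction $R$ fixes $F$ pointwise, so it preserves $F^\perp$. By strict convexity, $\|xR\|=\|x\|$ only for $x\in F$. Hence $R^n$ tends to the projection.

Now $R^n=\mathbb E\,T_z$, where $z$ is a product of $n$ independent choices from our list. The functionals $\mathbb E\,c_z$ are bounded and vanish on $F$. Pass to a convergent subsequence. ∎

The next lemma restates, for systems, Rabin's regularity argument [14] and the necessary condition of [6, 8].

**Lemma 7.** *$L$ is regular. Let $Q$ be the state set of its minimal DFA, and let*
$$Q_a=\{q\in Q:q\text{ is reachable from }qa\}.$$
*Then $q\mapsto qa$ is injective on $Q_a$.*

*Proof.* Put $c_z'(x)=c_z(x)+c_\dashv(xT_z)$. These functionals are uniformly bounded, and $f(uz)=c_0+c_u(v)+c'_z(vT_u)$. So words $u$ with different residual languages give points $(c_u(v),vT_u)$ that are a fixed positive distance apart. These points lie in a bounded set, so there are finitely many residuals.

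Suppose $p\ne q$ in $Q_a$ satisfy $pa=qa$. Then there are words $x,y$ with $px=qx=p$ and $py=qy=q$. By symmetry, assume some word $z$ is accepted from $p$ but not from $q$. Let $u$ lead to $p$. For every $s\in\{x,y\}^*$,
$$2\delta\le f(usxz)-f(usyz)=\Lambda(vT_uT_s),$$
where $\Lambda(h)=c_x(h)-c_y(h)+c'_z(hT_x-hT_y)$. But $\Lambda$ vanishes on the common fixed space of $T_x$ and $T_y$. Averaging over $s$ by Lemma 6 gives $2\delta\le0$, a contradiction. ∎

### 4.2 Random loops make the system tame

**Lemma 8.** *Some tame system has a value $\tilde f$, with $|\tilde f|\le1$, that separates $L$ with margin $3\delta/4$.*

*Proof.* Fix an integer $m\ge8|Q|/\delta$, and let $\Omega=\{0,\dots,m-1\}^Q$ be the set of labellings of $Q$.

For each letter $a$, define a Markov kernel $K_a(\xi,\xi')$ on $\Omega$ as follows. Set $\xi'(qa)=\xi(q)$ for $q\in Q_a$, and choose all other labels independently and uniformly. By Lemma 7 this is well defined. Every row and every column has $m^{|Q|-|Q_a|}$ equal nonzero entries, so $K_a$ is doubly stochastic.

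Let $W_\xi$ be the monoid of words that fix every state $q$ with $\xi(q)\ne0$. Lemma 6 gives its fixed space $F_\xi$, the projection $P_\xi$ onto $F_\xi$, and a functional $c_\xi$ vanishing on $F_\xi$.

On the orthogonal sum $H^\Omega$, define $\tilde v(\xi)=v/|\Omega|$, $\tilde c_0=c_0$, and
$$(X\tilde T_a)(\xi')=\sum_\xi K_a(\xi,\xi')\,X(\xi)P_\xi T_a,$$
$$\tilde c_a(X)=\sum_\xi\big[c_\xi(X(\xi))+c_a(X(\xi)P_\xi)\big],\qquad \tilde c_\dashv(X)=\sum_\xi c_\dashv(X(\xi)).$$

**This is a system.** Convexity of the squared norm and double stochasticity give $\|X\tilde T_a\|\le\|X\|$. By strict convexity, equality implies, for every $\xi$,
$$X(\xi)\in F_\xi\cap I(a),\qquad (X\tilde T_a)(\xi')=X(\xi)T_a\ \text{ whenever }K_a(\xi,\xi')>0.\tag{3}$$
In particular, equality implies $\tilde c_a(X)=0$.

**It separates $L$.** Let $w=a_1\cdots a_n$. Run the Markov chain $\xi_0,\dots,\xi_n$ with kernels $K_{a_1},\dots,K_{a_n}$ from the uniform distribution. Each $\xi_t$ is uniform. Given the chain, independently draw $z_t\in W_{\xi_t}$ from the distributions of Lemma 6. By multilinearity,
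$$\tilde f(w)=\lim\mathbb E\,f(z_0a_1z_1a_2\cdots z_{n-1}a_n).$$
Hence $|\tilde f|\le1$.

Join $(q,t-1)$ to $(qa_t,t)$ whenever $q\in Q_{a_t}$. By Lemma 7, this partitions $Q\times\{0,\dots,n\}$ into paths, which we call *strands*. A sequence $\xi_0,\dots,\xi_n$ has positive probability exactly when the label $\xi_t(q)$ is constant on each strand.

The run $(q_t,t)$ of the DFA on $w$ changes strand only when it leaves a strongly connected component. It therefore meets at most $|Q|$ strands. With probability at least $1-|Q|/m$, all of them have nonzero labels. Then each $z_t$ fixes $q_t$, so the insertions do not change membership in $L$. The margin of $\tilde f$ is thus at least $\delta-2|Q|/m\ge3\delta/4$.

**It is tame.** Fix $w=a_1\cdots a_n$ and $\xi'\in\Omega$. Set $\xi_0(q)=\xi'(qw)$ if the strand of $(q,0)$ reaches time $n$, and $\xi_0(q)=0$ otherwise. Let $R=\{q:\xi_0(q)\ne0\}$.

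Take any $X$ with $\|X\tilde T_w\|=\|X\|$, and put $x_t=X(\xi_0)T_{a_1\cdots a_t}$. The norm is preserved at each step, so (3) applies along every sequence of positive probability. We use two such sequences.

First, label the strands that reach time $n$ according to $\xi'$, and all others by 0. This sequence leads from $\xi_0$ to $\xi'$. So (3) gives
$$(X\tilde T_w)(\xi')=x_n.$$

Second, label the strands that meet time 0 according to $\xi_0$, and all others by 0. At time $t$, the nonzero labels occupy exactly $Ra_1\cdots a_t$. So, by (3), for $t<n$ the vector $x_t$ is fixed by $T_z$ for every word $z$ that fixes $Ra_1\cdots a_t$ pointwise.

Consequently $x_s=x_t$ whenever the prefixes of lengths $s$ and $t$ induce the same map $R\to Q$. Starting at time 0, repeatedly jump to the last time with the current map and then read the next letter, stopping at time $n$. The letters read form a word $w'$ of length less than $|Q|^{|Q|}$, and
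$$(X\tilde T_w)(\xi')=X(\xi_0)T_{w'}.$$
The pair $(\xi_0,w')$ depends only on $w$ and $\xi'$, and ranges over a finite set. This proves tameness. ∎

### 4.3 Approximating tame systems

**Lemma 9.** *The value of any tame system is a uniform limit of scores.*

*Proof.* Let $\mathcal F$ be the finite set of maps given by tameness. By (2), $I(wa)=I(w)\cap\{x:xS\in I(a)\}$ for some $S\in\mathcal F$. So every $I(w)$ is an intersection of members of one finite family, and only finitely many spaces $I(w)$ occur.

Let $\Pi_w$ be the orthogonal projection onto $I(w)$. Write $T_w=J_w+N_w$, where $J_w=\Pi_wT_w$. Only finitely many maps $J_w$ occur.

Call $\dim I(w)$ the *rank* of $w$. By (2), every factor of $w$ has rank at least that of $w$. We prove three claims, each by downward induction on the rank $r$. The base case $r=\dim H$ is immediate each time, since then $T_w=J_w$ and $c_a=0$ for all letters $a$ of $w$.

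**Claim 1.** *There is $\rho\in(0,1)$ with $\|N_w\|\le\rho$ for all $w$.*

Suppose $\rho'<1$ works for ranks above $r$. Let $w$ have rank $r$, and let $ua$ be its shortest prefix of rank $r$. Then $I(ua)=I(w)$, so $\|N_w\|\le\|N_{ua}\|$.

If the claim fails at rank $r$, there are therefore words $u_n$ of rank above $r$, a letter $a$, and unit vectors $x_n\perp I(u_na)$ with $\|x_nT_{u_na}\|\to1$. Pass to a subsequence on which $x_n\to x$ and $I(u_n)$, $J_{u_n}$, $I(u_na)$ are constant. By (2),
$$\|x_nT_{u_n}\|^2\le1-(1-\rho'^2)\operatorname{dist}(x_n,I(u_1))^2.$$
Hence $x\in I(u_1)$ and $x_nT_{u_n}\to xJ_{u_1}=xT_{u_1}$. The unit vector $x$ then lies in $I(u_1a)$ and is also orthogonal to it. This contradiction proves Claim 1.

Next, factor a word of rank $r<\dim H$ greedily as $w=w_1\cdots w_jw'$. Here each *block* $w_i$ is the shortest prefix of rank $r$ of what remains, and $w'$ has rank above $r$. Each block is a word of rank above $r$ followed by a letter.

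Comparing dimensions gives $I(w)T_{w_1\cdots w_{i-1}}=I(w_i)$. So (2) and Claim 1 yield
$$\|xT_{w_1\cdots w_i}\|\le\rho^i\|x\|\qquad\text{for }x\perp I(w).\tag{4}$$

**Claim 2.** *The compact monoid $\mathcal M=\overline{\{T_w:w\in A^*\}}$ is countable.*

Let $\mathcal M'$ be the closure of the maps of words of rank above $r$. It is countable by induction. Consider a limit of maps $T_w$ with $w$ of rank $r$. If the number of blocks is unbounded along the sequence, then by (4) the limit is one of the finitely many $J_w$. Otherwise, for some $j$, it lies in the countable compact set $(\mathcal M'\{T_a:a\in A\})^j\mathcal M'$. This proves Claim 2.

**Claim 3.** *There is $C$ such that $\sum_{ua\le w}|c_a(xT_u)|^{1/2}\le C\|x\|^{1/2}$ for all $x$ and $w$.*

Suppose $C'$ works for ranks above $r$, and let $w$ have rank $r$. The component of $x$ in $I(w)$ contributes zero to every $c_a(xT_u)$, so we may assume $x\perp I(w)$. Summing block by block and using (4) bounds the sum by
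$$\Big(C'+\max_a\|c_a\|^{1/2}\Big)\sum_{i\ge0}\rho^{i/2}\,\|x\|^{1/2}.$$
This proves Claim 3.

**Rounding.** By Claim 2, the numbers $c_a(vS)$, for $S\in\mathcal M$ and $a\in A\cup\{\dashv\}$, form a countable set. Choose an arbitrarily small $\eta>0$ such that none of them is a nonzero integer multiple of $\eta$.

Let $h_a(S)$ be $c_a(vS)$ rounded toward zero to a multiple of $\eta$. Each $h_a$ is locally constant on $\mathcal M$. Rounding a number $t$ changes it by at most $\min(|t|,\eta)\le(\eta|t|)^{1/2}$. So, by Claim 3, the function
$$g(w)=c_0+\sum_{ua\le w}h_a(T_u)+h_\dashv(T_w)$$
is uniformly within $C(\eta\|v\|)^{1/2}+\eta$ of the value of the system. Also $\sum_{ua\le w}|h_a(T_u)|\le C^2\|v\|$. By Lemma 2(b), it remains to show that each function $u\mapsto h_a(T_u)$ is typed.

Define a congruence on $\mathcal M$ by $S\sim S'$ if $h_a(XSY)=h_a(XS'Y)$ for all $a$ and all $X,Y\in\mathcal M$. By compactness, the $h_a$ are uniformly locally constant. Since $\|XSY-XS'Y\|\le\|S-S'\|$, the classes are open. So they are finite in number and closed.

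An idempotent class is a compact semigroup, so it contains an idempotent. An idempotent contraction is an orthogonal projection. As in [8], we now apply von Neumann's alternating projection theorem: for orthogonal projections $E,E'$, the sequences $(EE')^n$ and $(E'E)^n$ have the same limit. Thus $\mathcal M/{\sim}$ satisfies the hypothesis of Fact 1, and the functions $u\mapsto h_a(T_u)$ are typed. ∎

Proposition 5 follows by approximating the function of Lemma 8 within $\delta/4$.

**Proof of Theorem A.** Each of conditions 1–3 implies 4. Lemma 4 and Proposition 5, applied to $p-\lambda$, show that 4 implies 5. Proposition 3 shows that 5 implies 1 and 2. Finally, 1 implies 3. ∎

## 5. Undecidability

We encode linear inequalities on an infinite binary tree in a regular language. Let $\Sigma=\Sigma_0\sqcup\Sigma_1$, where each $\Sigma_i$ has two letters. Put
$$\mathcal T_0=(\Sigma_0\Sigma_1)^*,\qquad\mathcal T_1=\mathcal T_0\Sigma_0,\qquad\mathcal T=\mathcal T_0\cup\mathcal T_1.$$
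Then $\mathcal T$ is a binary tree with root $\varepsilon$. Write $u\cdot1$ and $u\cdot2$ for the children of $u$. A function is *eventually constant* if it is constant outside a finite set.

### 5.1 Inequalities on the tree

Emptiness of probabilistic automata is undecidable, by a theorem of Nasu and Honda. We use the version due to Condon and Lipton, proved in [15, Theorem 1] by reduction from the halting problem.

**Fact 10.** *The following problem is $\Sigma^0_1$-complete. Given rational stochastic matrices $M_1,M_2$, a standard unit row vector $\pi$ and a standard unit column vector $\eta$, is there $w\in\{1,2\}^*$ with $\pi M_w\eta>1/2$?*

Call such a $w$ a *witness*. With $\beta=\eta+\mathbf 1$, the condition reads $\pi M_w\beta>3/2$.

Consider a column vector $y(u)$ and scalars $c(u),r(u)$ at each node, all strictly positive, subject to
$$\begin{aligned}
y(u)&<c(u)\beta+\tfrac14\big(M_1y(u\cdot1)+M_2y(u\cdot2)\big)&&(u\in\mathcal T),\\
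r(u)&>\tfrac32c(u)+\tfrac14\big(r(u\cdot1)+r(u\cdot2)\big)&&(u\in\mathcal T),\\
r(\varepsilon)&<\pi y(\varepsilon).
\end{aligned}\tag{5}$$
The first line is read componentwise.

**Lemma 11.** *If (5) has a bounded solution, there is a witness. If there is a witness, (5) has an eventually constant solution.*

*Proof.* Identify $\mathcal T$ with $\{1,2\}^*$. Iterating the first two lines $N$ times gives
$$\pi y(\varepsilon)-r(\varepsilon)\le\sum_{|w|<N}4^{-|w|}c(w)\big(\pi M_w\beta-\tfrac32\big)+2^{-N}\sup_u\|y(u)\|_\infty.\tag{6}$$
If there is no witness, letting $N\to\infty$ contradicts the third line.

Now let $w$ be a witness. Put $c(w)=1$. For each factorization $w=uv$, put $y(u)=4^{-|v|}M_v\beta$ and $r(u)=\frac32\,4^{-|v|}$. Set all other values to zero. The first two lines of (5) then hold with equality, and the third holds strictly. Add a small positive multiple of the constant assignment $y=\mathbf 1$, $c=1$, $r=4$, which satisfies the first two lines strictly. ∎

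### 5.2 From inequalities to comparisons

A *ruler* is a family of real functions $\alpha_0<\dots<\alpha_n$ on $\mathcal T$. Its *gaps* at $u$ are the open intervals $\Gamma_p(u)=(\alpha_{p-1}(u),\alpha_p(u))$, for $1\le p\le n$.

A *comparison* consists of four gap indices $p_{s,t}$ $(s,t\in\{0,1\})$ and a triple $(U_0,U_1,e)$ of one of two kinds:

- $e=\varepsilon$, and $U_0=U_1$ is either $\mathcal T$ or $\{\varepsilon\}$;
- $e\in\Sigma_i$, $U_0=\mathcal T_i$ and $U_1=\mathcal T_{1-i}$.

Let $\Delta_s(u)=\Gamma_{p_{s,1}}(u)-\Gamma_{p_{s,0}}(u)$, the set of differences of points of the two gaps. The ruler *satisfies* the comparison if
$$\Delta_0(u)\cap\Delta_1(ue)\ne\varnothing\qquad\text{for all }u\in U_0.$$

**Lemma 12.** *From (5) one can compute a finite set of comparisons with the following properties. A bounded ruler satisfying them yields a bounded solution of (5). An eventually constant solution of (5) yields an eventually constant ruler satisfying them.*

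*Proof.* A *segment* is a run of consecutive gaps. Let $I$ consist of gaps $p,\dots,q$ at a node $u$, where $1<p\le q<n$. Let $J$ consist of gaps $p',\dots,q'$ at a node $u'$. Write $|I|,|J|$ for their total lengths. Write $I\prec J$ if the intervals
$$\Gamma_{q+1}(u)-\Gamma_{p-1}(u)\qquad\text{and}\qquad\Gamma_{q'}(u')-\Gamma_{p'}(u')$$
meet.

The first interval runs from $|I|$ to $|I|$ plus the lengths of the two gaps adjacent to $I$. The second has right endpoint $|J|$, and equals $(-|J|,|J|)$ if $J$ is a single gap. So $I\prec J$ implies $|I|<|J|$. The converse holds if $J$ is a single gap, or if a gap adjacent to $I$ is longer than $J$.

Clear denominators in (5) and repeat terms. Each scalar inequality becomes
$$S_1+\dots+S_a<S'_1+\dots+S'_b\qquad(a,b\ge1),$$
where every term is a scalar unknown at $u$ or at a child of $u$.

Lay out the ruler as follows. Allocate one gap for each scalar unknown; its length represents that unknown. For each inequality, allocate a segment $I$ of $a$ new gaps $I_1,\dots,I_a$ and a segment $J$ of $b$ new gaps $J_1,\dots,J_b$. Put a padding gap on both sides of each unknown's gap and of each of these segments. With $I$ and $J$ taken at $u$, impose
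$$S_i\prec I_i\quad(1\le i\le a),\qquad I\prec J,\qquad J_j\prec S'_j\quad(1\le j\le b).$$
For the last line of (5), impose these only at the root. Each requirement is one comparison, or two (one for each parity) if it involves a child.

These requirements imply the inequality, which gives the first property. For the second, make each $I_i$ slightly longer than $S_i$ and each $J_j$ slightly shorter than $S'_j$. Give unconstrained gaps length 1, and make the padding gaps longer than every segment $J$. Put $\alpha_0=0$. The same choices work at all sufficiently deep nodes. ∎

### 5.3 From comparisons to a language

**Lemma 13.** *From a finite set of comparisons one can compute a DFA for a star-free language $L$ such that:*

**(a)** *if a score separates $L$, then a bounded ruler satisfies the comparisons;*

**(b)** *if an eventually constant ruler satisfies the comparisons, then a score separates $L$.*

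*Proof.* For each $p$, add the comparison with $e=\varepsilon$, $U_0=\mathcal T$ and all four indices equal to $p$. Every ruler satisfies these.

The alphabet consists of $\Sigma$, the *markers* $D=\{d_0,\dots,d_n\}$, two *selectors* $\ell_{\kappa,0},\ell_{\kappa,1}$ for each comparison $\kappa$, and two *terminals* $z_0,z_1$. Below, $U_s$, $e$ and $p_{s,t}$ denote the data of $\kappa$. Let $B_\kappa$ consist of $D$, the two selectors of $\kappa$, and the letter $e$ if $e\ne\varepsilon$.

A word is *well formed* if it has the form
$$u\;d_i\;x\;\ell_{\kappa,s}\;y\;z_t,\qquad u\in U_s,\quad x\in D^*,\quad y\in B_\kappa^*.\tag{7}$$
This factorization is unique. Let $L$ consist of the well-formed words with $i\ge p_{s,t}$. The languages $U_s$, $D^*$ and $B_\kappa^*$ are star-free, so $L$ is star-free.

**(a)** Let the score $f$, with parameters $\gamma,k$, separate $L$. Put $m=|G|$ and $x_i=d_i^mE_D$. By Lemma 2(c), $\tau(ux_i)$ does not depend on $i$. Define the bounded functions
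$$\alpha_i(u)=f(ux_i)\qquad(u\in\mathcal T).$$

Fix $\kappa$ and $u\in U_0$. For $s,t\in\{0,1\}$, with $e^0=\varepsilon$, put
$$h_s=e^sx_0\ell_{\kappa,s},\qquad y_s=h_s^{m-1}E_{B_\kappa},\qquad\theta_{s,t}=\alpha_0(ue^s)-f(uh_sy_sz_t).$$
Lemma 2(a) gives
$$f(ue^sx_i\ell_{\kappa,s}y_sz_t)=\alpha_i(ue^s)-\theta_{s,t}.\tag{8}$$
The word in (8) is well formed, and it belongs to $L$ exactly when $i\ge p_{s,t}$. Hence $\theta_{s,t}\in\Gamma_{p_{s,t}}(ue^s)$. For the added comparisons, this shows that all gaps are nonempty, so $\alpha$ is a ruler.

By Lemma 2(c), the two words $uh_sy_s=uh_s^mE_{B_\kappa}$ have the same type. By Lemma 2(a), the difference $\theta_{s,1}-\theta_{s,0}$ therefore does not depend on $s$. It lies in $\Delta_0(u)\cap\Delta_1(ue)$, as required.

**(b)** Define $\operatorname{stem}_\kappa(w)$ by deleting all letters outside $\Sigma$ and then, if $e\ne\varepsilon$, all trailing copies of $e$. We claim that there is an eventually constant function $\lambda_\kappa$ on stems with
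$$\lambda_\kappa(\operatorname{stem}_\kappa(u))\in\Delta_s(u)\qquad(s\in\{0,1\},\ u\in U_s).$$
Indeed, a stem $\sigma\in U_0$ arises from exactly the pairs $(s,u)=(0,\sigma)$ and $(1,\sigma e)$, and their intervals meet by hypothesis. Any other stem $\sigma$ arises at most from $(1,\sigma)$, whose interval is nonempty. Since the ruler is eventually constant, one value serves for all long stems.

Next choose, eventually constantly in $u\in U_s$, numbers $\theta_{\kappa,s}(u)$ such that
$$\theta_{\kappa,s}(u)+t\,\lambda_\kappa(\operatorname{stem}_\kappa(u))\in\Gamma_{p_{s,t}}(u)\qquad(t=0,1).$$
The word $w$ in (7) has the same $\kappa$-stem as $u$. Thus
$$\alpha_i(u)-\theta_{\kappa,s}(u)-t\,\lambda_\kappa(\operatorname{stem}_\kappa(w))\tag{9}$$
is positive if $w\in L$ and negative otherwise. It takes finitely many values.

We now realize (9) by a score. Let $\gamma$ count the letters of $\Sigma$ modulo 2. The following properties of a word are typed:

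- *A given letter occurs, or occurs after another given letter.* These are subword conditions.
- *The projection to $\Sigma$ lies in $\mathcal T_j$.* This says that the $\gamma$-value is $j$ and that no annotated letter $(i,a)$ with $a\in\Sigma_{1-i}$ occurs.
- *The projection to $\Sigma$ equals a given $\sigma$.* This says that $\sigma$ is a subword and no word of $\Sigma^{|\sigma|+1}$ is.
- *The $\kappa$-stem equals a given stem $\sigma$.* This says that $\sigma$ is a subword and that no word obtained by inserting one letter of $\Sigma$ into $\sigma$ is a subword, except possibly $\sigma e$.

In particular, eventually constant functions of the projection or of the stem are typed. So the following functions, extended by zero elsewhere, are typed:
$$h_{d_i}(u)=\alpha_i(u)\quad(u\in\mathcal T),\qquad h_{\ell_{\kappa,s}}(ux)=-\theta_{\kappa,s}(u)\quad(u\in U_s,\ x\in D^+),$$
$$h_\dashv(w)=-\sum_\kappa\mathbf 1[w\text{ contains }z_1\text{ and a selector of }\kappa]\;\lambda_\kappa(\operatorname{stem}_\kappa(w)).$$
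Put $h_a=0$ for all other letters. Along any word, at most two terms $h_a(u)$ are nonzero. So Lemma 2(b) gives a score $g$ that equals (9) on well-formed words.

It remains to reject the other words. Let $\chi_1$ be the indicator that $w$ has a prefix in some $U_sD^+\ell_{\kappa,s}$. There is at most one such prefix, so $\chi_1$ is a score by Lemma 2(b).

Let $\chi_2$ be the indicator that both of the following hold:

- $w$ has exactly one terminal, at its end;
- for some $\kappa$, every non-terminal letter occurring after a marker lies in $B_\kappa$.

The function $\chi_2$ is typed. A word is well formed exactly when $\chi_1=\chi_2=1$. Since $g$ is bounded, the score $g+C(\chi_1+\chi_2-2)$ separates $L$ for large $C$. ∎

### 5.4 Proofs of Theorem B and Corollary C

**Proof of Theorem B.** By Theorem A, MM-recognizability is semidecidable: enumerate all $\gamma,k$ and test each finite linear system for feasibility.

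Given an instance of Fact 10, Lemmas 12 and 13 produce a star-free language $L$. By Lemmas 11–13, a score separates $L$ if and only if the instance has a witness. With Theorem A, this proves $\Sigma^0_1$-completeness for star-free languages.

To reach two letters, let $L\subseteq\{a_0,\dots,a_{n-1}\}^*$. For $w\in\{\mathtt a,\mathtt b\}^*$, define $\varphi(w)$ by replacing each $\mathtt b$ with $a_i$, where $i$ is the number of preceding $\mathtt a$'s modulo $n$, and then deleting the $\mathtt a$'s. The language $L'=\varphi^{-1}(L)$ is effectively regular.

By Lemma 4 and Propositions 3 and 5, a language is MM-recognizable exactly when the value of some bounded system separates it.

Given such a system for $L$, take $n$ copies of its space and start in copy 0. Let $\mathtt a$ permute the copies cyclically, with $c_{\mathtt a}=0$. Let $\mathtt b$ act on copy $i$ by $(T_{a_i},c_{a_i})$, and use $c_\dashv$ on every copy. This is a bounded system separating $L'$.

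Conversely, the morphism $\psi(a_i)=\mathtt a^i\mathtt b\,\mathtt a^{n-i}$ satisfies $\varphi(\psi(w))=w$. Given a bounded system separating $L'$, the maps $T_{\psi(a_i)}$ and functionals $c_{\psi(a_i)}$ define one separating $L$. So $L$ is MM-recognizable if and only if $L'$ is. ∎

**Proof of Corollary C.** A bound as in item 1 would leave only finitely many linear systems to test. A family as in item 2 would make non-recognizability semidecidable. Either would contradict Theorem B.

For item 3, suppose an MM-BQFA recognizes the star-free language of our reduction with margin $\delta$. Proposition 5 gives a separating score bounded by 2, with margin $\delta/2$. The ruler of Lemma 13(a) then has all gap lengths at most 4.

By (8), each $\theta_{s,t}$ is at distance at least $\delta/2$ from the ends of its gap. So every imposed relation $I\prec J$ gives $|J|-|I|\ge\delta$. The resulting solution of (5) therefore has $\pi y(\varepsilon)-r(\varepsilon)\ge\delta$.

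By (6), there is a witness of length less than $N$ as soon as $4\cdot2^{-N}<\delta$. A computable achievable margin would thus bound the length of a shortest witness, and so decide the problem of Fact 10. ∎
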